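\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[Hofer lengths of iterated loops]
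{Hofer lengths of iterated Hamiltonian loops on blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, the positive and negative Hofer
lengths of every homotopy class of Hamiltonian loops on the one-point
blow-up of the projective plane, with an arbitrary symplectic form,
and on every monotone toric surface. The growth rates that Polterovich
and McDuff obtained as lower bounds from the Seidel representation turn
out to be the true ones. We also show that on a monotone toric surface
Hofer's norm is bounded on the kernel of the action-Maslov
homomorphism. On the three-point blow-up there is a circle action all
of whose higher iterates have norm exactly four.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The length spectrum}

In the geometry introduced by Hofer \cite{ho}, a path of Hamiltonian
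diffeomorphisms is measured by the oscillation of the function that
generates it. Let $(M,\omega)$ be a closed connected symplectic
manifold of dimension $2n$. For an element $g$ of the universal cover
$\widetilde{\Ham}(M)$ set
\begin{gather*}
\nu_+(g) = \inf \int_0^1 \max H_t \, dt, \qquad
\nu_-(g) = \inf \int_0^1 (-\min H_t) \, dt, \\
\nu(g) = \inf \int_0^1 (\max H_t - \min H_t) \, dt ,
\end{gather*}
where $H_t$ ranges over the Hamiltonians of mean zero whose flow
represents $g$. These are the {\em positive length}, the {\em negative
length} and the {\em Hofer norm} of $g$. Each is non-negative,
subadditive, and invariant under conjugation by symplectomorphisms.
Moreover
\[ \nu_-(g) = \nu_+(g^{-1}), \qquad \nu_+(g) + \nu_-(g) \le \nu(g) .\]

The values of these functions on $\pi_1(\Ham(M))$ make up the {\em
length spectrum}. The problem of computing it, and of finding how the
length of a loop grows under iteration, goes back to Polterovich
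\cite{po:arnold}, \cite{po:erg}, \cite{po:book}. The basic test case is
the one-point blow-up of $\PP^2$, for which $\pi_1(\Ham(M)) \cong \Z$
by Abreu-McDuff \cite{am}. Polterovich \cite{po:arnold} proved a linear
lower bound for the monotone form. McDuff \cite{mc:var} proved lower
bounds for all forms by computing Seidel elements; see also Ostrover
\cite{os}. The upper bounds given by the circle actions themselves are
sharp for the shortest loops, compare McDuff-Slimowitz \cite{ms}, but
they grow faster than the lower bounds. As far as we know, the true
rates have remained unknown. We find them here for the one-sided
lengths $\nu_\pm$.

All of our manifolds are toric. We write $\mu: M \to \Delta$ for the
moment map, where
\[ \Delta = \{ x \in \R^n \ | \ \ell_i(x) := v_i \cdot x + c_i \ge 0,
\ i = 1,\ldots,N \} \]
is a Delzant polytope with primitive inward normals $v_i$. The
Liouville measure pushes forward to Lebesgue measure, and $\lan f \ran$
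denotes the mean of a function $f$ over $\Delta$. For smooth $f$ let
$\phi_f \in \widetilde{\Ham}(M)$ be the time-one flow of $f \circ \mu$.
Then
\begin{equation} \label{naive}
\phi_{f + f'} = \phi_f \phi_{f'}, \qquad
\nu_+(\phi_f) \le \max f - \lan f \ran, \qquad
\nu(\phi_f) \le \max f - \min f .
\end{equation}
Circles have period one, so that for $\lambda \in \Z^n$ the element
$\gamma_\lambda := \phi_{\lambda \cdot x}$ is a loop.

\subsection{Lower bounds from quantum homology}

We recall the known lower bounds in the form needed below. Let
$\Lambda$ be the algebraically closed field of series $\sum r_j
t^{\kappa_j}$ with $r_j \in \C$ and real exponents $\kappa_j \to
-\infty$. The quantum homology is $QH(M) = H_*(M) \otimes \Lambda$,
with curves of class $B$ weighted by $t^{-\omega(B)}$. The largest
exponent of $t$ occurring in an element is denoted $\val$.

A loop $\gamma$ determines a fibration $P_\gamma \to S^2$ with fiber
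$M$. Its coupling class $u_\gamma$ and vertical Chern class $c_\gamma$
restrict on the fiber to $[\omega]$ and $c_1(M)$. For each homology
class $\sigma$ of sections, the one-point Gromov-Witten invariants of
$P_\gamma$ define a class
\[ a_\sigma \in H_{2n + 2c_\gamma(\sigma)}(M) .\]

\begin{theorem}[Properties of Seidel elements] \label{seidel} \
\begin{enumerate}
\item \label{s1} {\rm (Seidel \cite{se}, Lalonde-McDuff-Polterovich
\cite{lmp}, McDuff \cite{mc:fib})} The formula $S(\gamma) = \sum_\sigma
a_\sigma t^{-u_\gamma(\sigma)}$ defines a homomorphism from
$\pi_1(\Ham(M))$ to the group of units of $QH(M)$.
\item \label{s2} {\rm (Polterovich \cite{po:arnold}, McDuff
\cite{mc:var})} If $a_\sigma \neq 0$ then $\nu_+(\gamma) \ge
-u_\gamma(\sigma)$. In particular $\nu_+(\gamma) \ge \val S(\gamma)$.
\item \label{s3} {\rm (McDuff-Tolman \cite{mt})} Let $M$ be a toric
Fano manifold with any invariant K\"ahler form, and let $D_i$ be the
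class of the divisor $\{ \ell_i \circ \mu = 0 \}$. Then
$S(\phi_{-\ell_i}) = D_i \, t^{\lan \ell_i \ran}$.
\item \label{s4} {\rm (Polterovich \cite{po:arnold})} If $[\omega] =
c_1(M)$, then $I(\gamma) := c_\gamma(\sigma) - u_\gamma(\sigma)$ does
not depend on $\sigma$ and defines a homomorphism $I: \pi_1(\Ham(M))
\to \R$.
\end{enumerate}
\end{theorem}

We call $M$ {\em monotone} if $[\omega] = c_1(M)$, and $I$ the {\em
action-Maslov homomorphism}. Since $S(\gamma)$ is a unit, some
$a_\sigma$ is non-zero, and this forces $c_\gamma(\sigma) \le 0$. Hence
in the monotone case
\begin{equation} \label{polt}
\nu_+(\gamma) \ge I(\gamma) - c_\gamma(\sigma) \ge I(\gamma)
\quad \text{whenever } a_\sigma \neq 0 .
\end{equation}
For a monotone toric manifold we place $\Delta$ so that all $c_i = 1$.
Theorem \ref{seidel}\eqref{s3} then gives
\begin{equation} \label{futaki}
I(\gamma_\lambda) = - \lan \lambda \cdot x \ran .
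\end{equation}

\subsection{Sharpness of the lower bounds}

Let $n \ge 2$ and $0 < \eps < 1$. Denote by $M_\eps$ the blow-up of
$\PP^n$ at a point, with lines of area $1$ and lines in the exceptional
divisor of area $\eps$. Its polytope is
\[ \Delta_\eps = \{ x_1,\ldots,x_n \ge 0, \ \eps \le h(x) \le 1 \},
\qquad h(x) := x_1 + \ldots + x_n .\]
Let $\alpha = \phi_{x_1}$. The coordinate circles are conjugate in the
connected group $U(n)$, so $\alpha^n = \phi_h$. Put
\[ h_0 = \min \left\{ \frac{n \eps}{n-1}, \frac{1 + \eps}{2} \right\},
\qquad
\kappa = \frac{\lan h \ran - h_0}{n}
= \frac{1 - \eps^{n+1}}{(n+1)(1 - \eps^n)} - \frac{h_0}{n} .\]
Since $\lan h \ran > (1+\eps)/2$, the number $\kappa$ is positive.

\begin{theorem}[Growth of lengths on the one-point blow-up]
\label{blowup}
There is a constant $C = C(n,\eps)$ such that for all $k \ge 0$
\[ 0 \le \nu_+(\alpha^k) \le C, \qquad
| \nu_-(\alpha^k) - \kappa k | \le C .\]
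\end{theorem}

For $n = 2$ the loop $\alpha$ generates the fundamental group
\cite{am}, and the $M_\eps$ exhaust the symplectic forms on the blow-up
up to scale and diffeomorphism \cite{lm}. In this dimension the theorem
therefore covers every loop and every form.

\begin{example} {\rm (The blow-up of the plane)} For $n = 2$ the rate
is
\[ \kappa = \begin{cases}
\dfrac{1 - 2\eps - 2\eps^2}{3(1+\eps)} & \eps \le 1/3 , \\[2ex]
\dfrac{(1-\eps)^2}{12(1+\eps)} & \eps \ge 1/3 .
\end{cases} \]
At $\eps = 1/3$ the circle action $\phi_h$ and \eqref{naive} bound the
growth rates of $\nu_+(\alpha^k)$ and $\nu_-(\alpha^k)$ by $5/36$ and
$7/36$. The true rates are $0$ and $1/36$.
\end{example}

There are five monotone toric surfaces, namely $\PP^2$, $\PP^1 \times
\PP^1$, and the blow-ups of $\PP^2$ at one, two or three points.

\begin{theorem}[Growth of lengths on monotone toric surfaces]
\label{delpezzo}
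Let $M$ be a monotone toric surface.
\begin{enumerate}
\item \label{d1} There is a constant $C$ such that for all $\gamma \in
\pi_1(\Ham(M))$
\[ 0 \le \nu_+(\gamma) - \max \{ I(\gamma), 0 \} \le C .\]
\item \label{d2} If $I(\gamma) = 0$ then $\nu(\gamma) \le 6$.
\end{enumerate}
\end{theorem}

Since $\nu \ge |I|$, the Hofer norms of the iterates of a loop on such
a surface either grow linearly or stay bounded, and $I$ decides which.
On the three-point blow-up $I$ vanishes, so the norm is bounded on the
whole of $\pi_1(\Ham(M)) \cong \Z^2$. In two families we also find the
bounded term.

\begin{theorem}[Exact lengths] \label{exact}
Suppose that $[\omega] = c_1(M)$ and $k \ge 2$.
\begin{enumerate}
\item \label{e1} On the one-point blow-up of $\PP^2$ we have
$\nu_-(\alpha^{2k}) = 2 + k/6$.
\item \label{e2} On the three-point blow-up of $\PP^2$, let $\zeta$ be
the circle subgroup of the torus that fixes one of the six exceptional
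curves. Then
\[ \nu_+(\zeta^k) = \nu_-(\zeta^k) = 2, \qquad \nu(\zeta^k) = 4 .\]
\end{enumerate}
\end{theorem}

\begin{remark} {\rm (What is left open)} For loops whose length grows
linearly, the theorems give the growth rate of $\nu_+ + \nu_-$ but not
that of $\nu$. Our nearly optimal representatives for $\nu_+$ and for
$\nu_-$ are different loops, and $\nu$ can exceed $\nu_+ + \nu_-$, see
\cite{mc:var}.
\end{remark}

The new content lies in the upper bounds. They come from two
constructions that apply to any toric manifold. In Section \ref{refl}
we cancel parts of a Hamiltonian against each other, using reflections
of $\Delta$ that are only partially defined. In Section \ref{deform} we
deform the complex structure of the associated fibration until its
K\"ahler cone contains a class of bounded volume. The theorems are
proved in Section \ref{proofs}.

\section{Reflections of the moment polytope} \label{refl}

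In this section we bound the length of $\phi_f$ in terms of the
integrals of $f$ against certain measures on $\Delta$. The error term
does not depend on $f$.

\subsection{The length of an odd Hamiltonian}

The following notion is that of a symmetric probe in
Abreu-Borman-McDuff \cite{abm}, extended to segments in the boundary.
Brendel \cite{br} showed that the toric fibers over mirror points of a
symmetric probe are Hamiltonian isotopic.

\begin{definition} {\rm (Partial reflections)} Let $e \in \Z^n$ be
primitive.
\begin{enumerate}
\item A {\em chord} in direction $e$ is a non-empty intersection of
$\Delta$ with a line parallel to $e$. It is {\em regular} if it meets
exactly two facets that are not parallel to $e$, and the normals of
these facets pair with $e$ to $1$ and $-1$.
\item Let $U_e$ be the union of the regular chords, which is a
relatively open subset of $\Delta$. The {\em partial reflection} $s_e:
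U_e \to U_e$ reverses each regular chord about its midpoint. Let $L_e$
be the supremum of the lattice lengths of the regular chords.
\item A smooth function $G$ on $\Delta$ is {\em $e$-odd} if it has
compact support in $U_e$ and $G \circ s_e = -G$.
\end{enumerate}
\end{definition}

\begin{lemma}[Odd Hamiltonians have bounded length] \label{odd}
If $G$ is $e$-odd then
\[ \nu_\pm(\phi_G) \le L_e/2, \qquad \nu(\phi_G) \le L_e .\]
\end{lemma}

\begin{proof}
We first define an action of $SU(2)$ on $\mu^{-1}(U_e)$. By the
construction of toric manifolds as symplectic cuts \cite{le}, $M$ is
the reduction of $T^*T^n \times \C^N$ by $T^N$ along the equations
\[ \pi |z_i|^2 = \ell_i(x), \qquad i = 1,\ldots,N .\]
Over an open subset of $\Delta$ on which $\ell_i > 0$, the variable
$z_i$ and its equation may be omitted.

Consider a component of $U_e$, and number the facets so that its chords
end on $\ell_1 = 0$ and $\ell_2 = 0$, with $v_1 \cdot e = 1$. Choose
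integral affine coordinates $(x',x_n)$ such that $x_n = \ell_1$ and
$x'$ is constant on chords. The length $L = \ell_1 + \ell_2$ of the
chord depends only on $x'$. Reduction by the first circle eliminates
$x_n$ and its conjugate angle. The remaining equations are
\[ \pi |z_1|^2 + \pi |z_2|^2 = L(x'), \qquad \pi |z_j|^2 = \ell_j(x'),\]
where $j$ runs over the facets parallel to $e$. They are preserved by
the action of $SU(2)$ on $(z_1,z_2)$, which therefore descends to the
part of $M$ over this component and preserves $x'$.

The function
\[ K = \frac{\pi}{2} \operatorname{Re}(z_1 \bar{z}_2) \]
is a component of the moment map of this action, and $|K| \le L_e/4$.
Its time-one map is $(z_1,z_2) \mapsto \pm i (z_2,z_1)$, which exchanges
$\ell_1$ and $\ell_2$ and so covers $s_e$. Choose a function $\chi:
\Delta \to [0,1]$ that is smooth, constant on chords, compactly
supported in $U_e$, and equal to $1$ near the support of $G$. Let $R
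\in \widetilde{\Ham}(M)$ be generated by $(\chi \circ \mu) K$, extended
by zero. This flow preserves the preimage of each chord, and it agrees
with the flow of $K$ where $\chi$ is locally equal to $1$. Hence
\[ G \circ \mu \circ R = - G \circ \mu, \qquad \nu(R) \le L_e/2 .\]
The first equation says that $R^{-1} \phi_{G/2}^{-1} R = \phi_{G/2}$.
Therefore
\[ \phi_G = \bigl( \phi_{G/2} R^{-1} \phi_{G/2}^{-1} \bigr) R .\]
Conjugation invariance now gives $\nu_\pm(\phi_G) \le \nu_+(R) +
\nu_-(R) \le L_e/2$ and $\nu(\phi_G) \le 2\nu(R) \le L_e$.
\end{proof}

The device of shortening an autonomous flow by writing it through
commutators is due to Sikorav \cite{si}. On the two-sphere it underlies
the symmetrization argument in Polterovich-Rosen \cite{pr}.

\subsection{Invariant measures}

Fix primitive vectors $e_1,\ldots,e_r$. A finite Borel measure on
$\Delta$ is {\em invariant} if for each $j$ its restriction to
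$U_{e_j}$ is preserved by $s_{e_j}$. Lebesgue measure is an example.

\begin{proposition}[Length bound from invariant measures]
\label{measures}
Let $f$ be a smooth function on $\Delta$ and put $L = L_{e_1} + \ldots +
L_{e_r}$.
\begin{enumerate}
\item \label{m1} If $\int f \, dm \le b$ for every invariant
probability measure $m$, then
\[ \nu_+(\phi_f) \le b - \lan f \ran + L/2 .\]
\item \label{m2} If $\int f \, dm = 0$ for every invariant probability
measure $m$, then $\nu(\phi_f) \le L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Odd \subset C(\Delta)$ be the space of sums $G_1 + \ldots + G_r$
in which $G_j$ is $e_j$-odd. Testing against the functions $g - g \circ
s_{e_j}$ shows that a signed measure annihilates $\Odd$ if and only if
it is invariant.

For \eqref{m1}, define
\[ q(g) = \inf_{G \in \Odd} \max (g - G), \qquad g \in C(\Delta) .\]
This functional is sublinear, and it is finite because $q(g) \ge \lan g
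\ran$. The Hahn-Banach theorem provides a linear functional $m \le q$
with $m(f) = q(f)$. Since $m(g) \le \max g$ for all $g$, it is a
probability measure. Since $q \le 0$ on $\Odd$, it is invariant. Thus
$q(f) \le b$. For any $G \in \Odd$, Lemma \ref{odd} and \eqref{naive}
give
\[ \nu_+(\phi_f) \le \nu_+(\phi_{f-G}) + L/2
\le \max(f - G) - \lan f \ran + L/2 .\]
Taking the infimum over $G$ proves the claim.

For \eqref{m2}, note that the positive and negative parts of an
invariant signed measure are invariant. Hence every signed measure that
annihilates $\Odd$ annihilates $f$, and so $f$ is a uniform limit of
elements $G \in \Odd$. Lemma \ref{odd} and \eqref{naive} give
$\nu(\phi_f) \le 2 \max |f - G| + L$, and we pass to the limit.
\end{proof}

\begin{example} {\rm (The two-sphere)} For $\Delta = [-1/2,1/2]$ there
is a single chord, and the invariant measures are the even ones.
Proposition \ref{measures} gives $\nu(\phi_{kx}) \le 1$ for all $k$.
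Theorem \ref{seidel} shows that this is an equality for odd $k$, so the
error term cannot be lowered.
\end{example}

\section{Deformations of the clutching fibration} \label{deform}

In this section we bound $\nu_-(\gamma_\lambda)$ in terms of the
splitting type of a vector bundle on $\PP^1$, and then estimate the
generic splitting type.

\subsection{Length and volume}

We fix signs by $\iota_{X_F} \omega = dF$. Given a loop $\gamma = \{
\psi_t \}$, take $[0,1] \times S^1 \times M$ and collapse each of the
circles
\[ \{ (0,t,p) \ | \ t \in S^1 \}, \qquad
\{ (1,t,\psi_t(p)) \ | \ t \in S^1 \}, \qquad p \in M .\]
The result is a symplectic fibration over the oriented sphere, which we
say has {\em clutching class} $\gamma$. Toric manifolds are simply
connected, so the isomorphism type of the fibration determines $\gamma
\in \pi_1(\Ham(M))$ up to conjugation by a symplectomorphism. In
particular it determines $\nu_\pm(\gamma)$. The next lemma is part of
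the relation between length and coupling in \cite{po:arnold},
\cite{mc:var}. We include the proof in order to fix the signs.

\begin{lemma}[Volume bounds length] \label{volume}
Let $X \to S^2$ have clutching class $\gamma$. Let $\Omega$ be a
symplectic form on $X$ that restricts to the given forms on the fibers
and induces the given orientation. Then
\[ \nu_-(\gamma) \le \Vol(X,\Omega)/\Vol(M,\omega) .\]
\end{lemma}

\begin{proof}
Symplectic parallel transport along the meridians defines a map $[0,1]
\times S^1 \times M \to X$. In the coordinates $(s,t)$ on the cylinder,
the pull-back of $\Omega$ has the form
\[ \omega + \eta \wedge dt + f \, ds \wedge dt ,\]
where $\eta$ is a family of one-forms on $M$ that vanishes at $s = 0$.
Closedness implies $\partial_s \eta = d_M f$. The pull-back is therefore
$\omega + dF \wedge dt$, where $F = \int_0^s f \, ds$. Non-degeneracy
and the orientation give $f > 0$ for $0 < s < 1$, so $F_t :=
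F(1,t,\cdot)$ is positive.

On $s = 1$ the kernel of the form is spanned by $\partial_t + X_{F_t}$,
and it is tangent to the collapsed circles. Hence $F_t$ generates a
conjugate of $\gamma$. Its mean over $S^1 \times M$ is the ratio of the
volumes. After subtracting from each $F_t$ its mean over $M$, we obtain
the stated bound.
\end{proof}

\subsection{Twisting by roots}

Recall from Demazure \cite{de} and Cox \cite{cox} that a {\em root} is
a vector $e \in \Z^n$ such that $v_i \cdot e = -1$ for one index $i$ and
$v_j \cdot e \ge 0$ for all $j \neq i$. Each root defines an action of
the additive group $\C$ on the variety $M$. Suppose that $l\Delta$ is a
lattice polytope for some integer $l > 0$. The corresponding very ample
line bundle has space of sections
\[ V = \bigoplus_{u \in A} \C \chi^u, \qquad A := l\Delta \cap \Z^n .\]
The action lifts to the line bundle, and its generator on $V$ is the
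nilpotent operator
\[ \partial_e \chi^u = (v_i \cdot u + l c_i) \chi^{u + e} .\]
The coefficient is non-zero exactly when $u + e \in A$.

\begin{definition} {\rm (Twisted fibrations)} Fix $\lambda \in \Z^n$.
Call a root $e$ {\em admissible} if $\lambda \cdot e \le 0$.
\begin{enumerate}
\item A {\em word} is a finite product
\[ g(z) = \prod_j \exp( \tau_j z^{i_j} \partial_{e_j} ), \]
with admissible roots $e_j$, integers $i_j$, and {\em parameters}
$\tau_j \in \C$.
\item Let $z^\lambda$ act on $\chi^u$ by $z^{\lambda \cdot u}$ and put
$T = g(z) z^\lambda$. Let $\cV_g \to \PP^1$ be the vector bundle with
transition function $T$. Thus a section of $\cV_g(m)$ is a pair
\[ f_0 \in V[z], \quad f_\infty \in V[z^{-1}], \qquad
f_0 = z^m T f_\infty .\]
\item The operators $T(z)$ come from automorphisms of $M$ and its line
bundle. Gluing by these gives a holomorphic fiber bundle $X_g \to
\PP^1$ with fiber $M$, and a relatively very ample line bundle on $X_g$
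whose direct image is $\cV_g$. Denote its Chern class by $l
\Theta_\Delta$, and the class of a fiber by $\beta$.
\end{enumerate}
\end{definition}

The complex manifold $X_g$ depends only on the fan, on $\lambda$ and on
$g$. Scaling the parameters to zero deforms it to the toric variety
$X_1$. On $X_1$ the class $\Theta_\Delta + c\beta$, for large $c$, has
polytope
\begin{equation} \label{prism}
\{ (x,y) \ | \ x \in \Delta, \ 0 \le y \le \lambda \cdot x + c \} .
\end{equation}
It follows that $\Theta_\Delta$ depends linearly on the constants
$c_i$. We use this to define $\Theta_\Delta$ for irrational $\Delta$.

\begin{lemma}[K\"ahler classes bound length] \label{kahler}
If $\Theta_\Delta + c\beta$ is a K\"ahler class on $X_g$ for some word
$g$, then
\[ \nu_-(\gamma_\lambda) \le \lan \lambda \cdot x \ran + c .\]
\end{lemma}

\begin{proof}
First consider $X_1$ with $c$ large and an invariant K\"ahler form. In
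action-angle coordinates the form is $dx \wedge d\theta + dy \wedge
dt$, where $t$ is the angle on the base. Identify each fiber with $M$
by means of $(x,\theta)$. The form becomes $\omega + dy \wedge dt$, and
along each meridian $y$ increases from $0$ to $\lambda \cdot x + c$. As
in the proof of Lemma \ref{volume}, the clutching class is
$\gamma_\lambda$.

Fiberwise K\"ahler forms in a fixed class form a convex set, and $X_g$
is connected to $X_1$ by a smooth family. By Moser's argument, $X_g$
with any fiberwise K\"ahler form in the class $[\omega]$ has clutching
class $\gamma_\lambda$. The volume of $\Theta_\Delta + c\beta$ is a
deformation invariant and an affine function of $c$. By \eqref{prism}
it equals $\int_\Delta (\lambda \cdot x + c) \, dx$ for every $c$. Now
apply Lemma \ref{volume}.
\end{proof}

\subsection{The generic splitting type}

The next proposition is a variant of the theorem of Grauert-M\"ulich
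\cite{gm}; for a version on rational curves of higher degree see
Patel-Riedl-Tseng \cite{prt}. We record the splitting degrees on the
lattice points of $l\Delta$, which will make our estimates uniform in
$l$. For a non-empty subset $B \subset A$ let $\EE_B$ denote the
average over $B$, and write $\EE = \EE_A$.

\begin{proposition}[Generic splitting type] \label{split}
There are a word $g$ and a function $a: A \to \Z$, with minimum
$a_{\min}$, that have the following properties.
\begin{enumerate}
\item \label{p1} $\cV_g \cong \bigoplus_{u \in A} \cO(a(u))$, and
$\Theta_\Delta + c\beta$ is K\"ahler on $X_g$ for $c > -a_{\min}/l$.
\item \label{p2} If $e$ is admissible and $u, u + e \in A$, then $a(u+e)
\ge a(u) - 1$.
\item \label{p3} Every non-empty sublevel set $B = \{ a \le \theta \}$
satisfies
\[ \EE_B (\lambda \cdot u) \le \EE_B \, a \le \EE \, a
= \EE (\lambda \cdot u) .\]
\end{enumerate}
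A single word $g$ can be used for any finite collection of lattice
polytopes with the given fan.
\end{proposition}

\begin{proof}
{\em Step 1: Choice of the word.} Let $V_{\le j}$ be the span of the
$\chi^u$ with $\lambda \cdot u \le j$. Every word preserves these
subspaces, so they define a filtration of $\cV_g$ by subbundles. Let
$J$ be the maximum of $|\lambda \cdot u|$ on $A$. We ask that
\begin{itemize}
\item[(i)] the $j$-th graded piece of $\cV_g$ is a sum of copies of
$\cO(j)$, and
\item[(ii)] for each $|m| \le J$, the number $h^0(\cV_g(m))$ is minimal
among all words.
\end{itemize}
There are finitely many conditions. Each is Zariski open in the
parameters and holds for some word; (i) holds for the empty word.
Concatenate words that realize the separate conditions. Each of them is
recovered by setting the other parameters to zero, so for generic
parameters all the conditions hold. The same reasoning applies to
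finitely many polytopes at once. By (i), the splitting degrees of $\cV
= \cV_g$ lie in $[-J,J]$.

{\em Step 2: Roots lower the splitting degree by at most one.} Let
$\cS_\theta \subset \cV$ be the sum of the summands of degree at least
$\theta$. We claim that in the trivialization over $\C$
\begin{equation} \label{transv}
\partial_e \cS_\theta \subset \cS_{\theta - 1}
\end{equation}
for every admissible $e$. We may assume $|\theta| \le J$. The sections
$f$ of $\cV(-\theta)$ generate $\cS_\theta$. The sections $\psi$ of
$\cV^\vee(\theta - 2)$ generate the annihilator of $\cS_{\theta-1}$. So
it suffices to show that the polynomial $\psi_0(\partial_e f_0)$ is
zero.

For $i \in \Z$ consider the words $\exp(\tau z^i \partial_e) g$. By (ii)
and semicontinuity, the number of sections of the corresponding bundle
twisted by $\cO(-\theta)$ is constant near $\tau = 0$. Hence $f$ extends
to a family of sections. Differentiating the gluing condition at $\tau
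= 0$ gives
\[ \dot{f}_0 = z^i \partial_e f_0 + z^{-\theta} T \dot{f}_\infty .\]
Since $\psi_0 = z^{\theta - 2} \psi_\infty \circ T^{-1}$, we obtain
\[ z^i \psi_0(\partial_e f_0) = \psi_0(\dot{f}_0)
- z^{-2} \psi_\infty(\dot{f}_\infty) .\]
The right-hand side has no term in $z^{-1}$. As $i$ is arbitrary,
$\psi_0(\partial_e f_0) = 0$.

{\em Step 3: The function $a$.} Fix a translation-invariant total order
on $\Z^n$ in which $\lambda \cdot u$ is non-decreasing. For a subspace
$W \subset V$, let $\lead(W) \subset A$ be the set of largest exponents
of its non-zero elements. This set has $\dim W$ elements, of which
$\dim(W \cap V_{\le j})$ satisfy $\lambda \cdot u \le j$. Choose $z_0
\in \C$ at which every $\cS_\theta(z_0) \cap V_{\le j}$ has its generic
dimension. Define
\[ a(u) = \max \{ \theta \ | \ u \in \lead(\cS_\theta(z_0)) \} .\]
The values of $a$, with multiplicity, are the splitting degrees. Since
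$X_g$ embeds in the projective bundle of $\cV$, this gives \eqref{p1}.
If $u \in \lead(W)$ and $u + e \in A$, then $u + e \in \lead(\partial_e
W)$. Thus \eqref{transv} gives \eqref{p2}.

The filtration of Step 1 induces a filtration of $\cS_\theta$. By (i),
its $j$-th graded piece is a subsheaf of a sum of copies of $\cO(j)$,
and so has degree at most $j$ times its rank. Hence
\[ \sum_{a(u) \ge \theta} a(u) = \deg \cS_\theta
\le \sum_{a(u) \ge \theta} \lambda \cdot u ,\]
with equality when $\cS_\theta = \cV$. Passing to complements gives the
first inequality and the equality in \eqref{p3}. The middle inequality
holds for a sublevel set of any function.
\end{proof}

\section{The length spectra of the blow-ups} \label{proofs}

In this section we apply the two upper bounds and compare them with
Theorem \ref{seidel}.

\subsection{The one-point blow-up}

We prove Theorem \ref{blowup} by means of three lemmas.

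\begin{lemma}[Lower bound for the negative length] \label{lower}
There is a constant $C$ such that $\nu_-(\alpha^k) \ge \kappa k - C$ for
all $k \ge 0$.
\end{lemma}

\begin{proof}
The argument is the one used for $n = 2$ in \cite{mc:var}. Let $D$ and
$E$ be the classes of the divisors $x_1 = 0$ and $h = \eps$. The
divisor $h = 1$ has class $D + E$. Batyrev's presentation \cite{ba},
which is valid for toric Fano manifolds \cite{mt}, states that
$QH(M_\eps)$ is generated by $D,E$ with relations
\[ D^n = E \, t^{-\eps}, \qquad E (D + E) = t^{\eps - 1} .\]
Hence $QH(M_\eps) = \Lambda[D]/(t^\eps D^{2n} + D^{n+1} - t^{-1})$. By
the Newton polygon, this polynomial has a root $r \in \Lambda$ with
\[ \val(r) = \max \left\{ - \frac{\eps}{n-1}, - \frac{1 + \eps}{2n}
\right\} = - \frac{h_0}{n} .\]
The homomorphism $QH(M_\eps) \to \Lambda$ sending $D$ to $r$ is a linear
map on a finite-dimensional space, so it raises valuations by at most a
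constant $C$. Thus $\val(D^k) \ge - k h_0/n - C$. By Theorem
\ref{seidel},
\[ \nu_-(\alpha^k) = \nu_+(\phi_{-x_1}^k)
\ge k \lan x_1 \ran + \val(D^k) \ge \kappa k - C . \qedhere \]
\end{proof}

\begin{lemma}[Upper bound for the negative length] \label{upperneg}
For all $k \ge 0$,
\[ \nu_-(\phi_h^k) \le k (\lan h \ran - h_0) + n(1-\eps)/2 .\]
\end{lemma}

\begin{proof}
We use the partial reflections $s_1,\ldots,s_n$ in the coordinate
directions. Their chords have length at most $1 - \eps$. If $h(x) - x_i
< \eps$, then the chord through $x$ in the $i$-th direction runs from
$h = \eps$ to $h = 1$ without meeting $x_i = 0$. It is therefore
regular, and on it $h \circ s_i = 1 + \eps - h$.

Partition $\{ h < h_0 \}$ into Borel sets $Z_1,\ldots,Z_n$ such that
$x_i$ is a largest coordinate on $Z_i$. On $Z_i$ we have
\[ h - x_i \le \frac{n-1}{n} h < \eps, \qquad h < \frac{1+\eps}{2} .\]
So $s_i$ is defined on $Z_i$, and there it strictly increases $x_i$ and
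fixes the other coordinates. On $s_i(Z_i)$, consequently, $x_i$ is the
unique largest coordinate and $h > h_0$. The $2n$ sets $Z_i$ and
$s_i(Z_i)$ are thus pairwise disjoint, and $h \ge h_0$ outside their
union. For an invariant probability measure $m$ we obtain
\[ \int (h - h_0) \, dm \ge \sum_{i=1}^n \int_{Z_i \cup s_i(Z_i)}
(h - h_0) \, dm = \sum_{i=1}^n (1 + \eps - 2h_0) \, m(Z_i) \ge 0 .\]
Now apply Proposition \ref{measures}\eqref{m1} with $f = -kh$ and $b =
-kh_0$.
\end{proof}

\begin{lemma}[Upper bound for the positive length] \label{upperpos}
For all $k \ge 1$ we have $\nu_+(\phi_h^k) \le 1$.
\end{lemma}

\begin{proof}
Take $\lambda = -k(1,\ldots,1)$, so that $\nu_+(\phi_h^k) =
\nu_-(\gamma_\lambda)$. Suppose first that $l\eps$ is an integer, and
let $a$ be as in Proposition \ref{split}. The standard basis vectors and
their differences are admissible roots.

Adjoin to each $u \in A$ the coordinate $u_0 = l - h(u)$. If $h(u) \le
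h(u')$, we can pass from $u$ to $u'$ by moving at most $l$ units, one at
a time, from coordinates that are too large to coordinates that are too
small. No unit is moved into $u_0$, so each move adds an admissible
root and stays in $A$. Therefore
\begin{equation} \label{lip}
h(u) \le h(u') \ \Longrightarrow \ a(u) \le a(u') + l .
\end{equation}
By Proposition \ref{split}\eqref{p3}, the average of $h$ over $\{ a =
a_{\min} \}$ is at least $\EE h$. Hence there is a point $u'$ with
$a(u') = a_{\min}$ and $h(u') \ge \EE h$. By \eqref{lip}, the set $B =
\{ a \le a_{\min} + l \}$ contains every point with $h \le \EE h$. It
follows that $\EE_B h \le \EE h$. Using Proposition
\ref{split}\eqref{p3} once more,
\[ a_{\min} + l \ge \EE_B \, a \ge -k \, \EE_B h \ge -k \, \EE h .\]
We conclude that $\Theta_{\Delta_\eps} + c\beta$ is K\"ahler on $X_g$
whenever $c > 1 + k \, \EE h / l$. As $l \to \infty$ the quotient $\EE
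h/l$ tends to $\lan h \ran$.

Now let $\eps$ be arbitrary and $\delta > 0$. The mean $\lan h \ran$ is
continuous in $\eps$. Choose rational numbers $\eps_1 \le \eps \le
\eps_2$ close to $\eps$, then a large and sufficiently divisible $l$,
and then one word $g$ for both polytopes. We can arrange that the
classes $\Theta_{\Delta_{\eps_i}} + c \beta$, $i = 1,2$, are both
K\"ahler on $X_g$ for
\[ c = 1 + k \lan h \ran + \delta ,\]
where the mean is taken over $\Delta_\eps$. Their convex combination
$\Theta_{\Delta_\eps} + c\beta$ is then K\"ahler as well. Lemma
\ref{kahler} gives $\nu_-(\gamma_\lambda) \le 1 + \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Write $\alpha^k = \phi_h^q \alpha^r$ with $0 \le r < n$. The upper
bounds follow from Lemmas \ref{upperneg} and \ref{upperpos} by
subadditivity. The lower bound is Lemma \ref{lower}.
\end{proof}

\subsection{The two-point blow-up}

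The monotone two-point blow-up has polytope
\[ \Delta = \{ (x,y) \in [-1,1]^2 \ | \ x + y \ge -1 \} .\]
In this subsection $h = x + y$. One computes $\lan x \ran = \lan y \ran
= 2/21$, so that $\lan h \ran = 4/21$.

\begin{lemma}[Bounds from reflections] \label{pent1}
For all $k \ge 0$,
\[ \nu_-(\phi_h^k) \le 4k/21 + 2, \qquad \nu(\phi_{x-y}^k) \le 6 .\]
\end{lemma}

\begin{proof}
The horizontal and vertical partial reflections are
\[ s_1(x,y) = \begin{cases} (-x,y) & y > 0, \\ (-x-y,y) & y < 0,
\end{cases} \qquad
s_2(x,y) = \begin{cases} (x,-y) & x > 0, \\ (x,-x-y) & x < 0 .
\end{cases} \]
The direction $(1,-1)$ gives $s_3(x,y) = (y,x)$, defined where $h \neq
0$. In all three directions $L_e = 2$.

Let $m$ be a probability measure invariant under $s_1$ and $s_2$. For
$0 < t \le 1$, applying $s_2$ and $s_1$ alternately gives
\[ (-t,0) \mapsto (-t,t) \mapsto (t,t) \mapsto (t,-t) \mapsto (0,-t) .\]
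So $m$ induces one and the same measure $\rho(dt)$ on each of these five
segments. Under $s_1$ the function $x$ is odd on $\{ y > 0 \}$, and $2x
+ y$ is odd on $\{ y < 0 \}$. Hence
\[ \int x \, dm = \int_{y = 0} x \, dm + \frac{1}{2} \int_{y < 0} |y| \,
dm \ge - \int t \, d\rho + \frac{1}{2} \cdot 2 \int t \, d\rho = 0 .\]
By symmetry $\int y \, dm \ge 0$. The first bound now follows from
Proposition \ref{measures}\eqref{m1} with $f = -kh$ and $b = 0$.

If $m$ is invariant under $s_3$ as well, then
\[ \int (x - y) \, dm = \int_{h = 0} (x - y) \, dm
= 2 \int t \, d\rho - 2 \int t \, d\rho = 0 .\]
Proposition \ref{measures}\eqref{m2} gives the second bound.
\end{proof}

For the positive length only the roots $(1,0)$ and $(0,1)$ are
available, and we need a correlation inequality in place of
\eqref{lip}. Order $A = l\Delta \cap \Z^2$ coordinatewise. Take $l$ so
large that $l/6 < \EE h < l/5$.

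\begin{lemma}[Correlation inequality] \label{corr}
Let $Y \subset A$ be an upper set whose complement contains a point $u'$
with $h(u') \ge \EE h$. Then
\[ \sum_{u \in Y} (h(u) - \EE h) \ge l \, |Y| / 2000 .\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is non-empty. Let $Q = \{ -l,\ldots,l \}^2$.
Since $A$ is an upper set in $Q$, so is $Y$.

Suppose first that $0 \notin Y$. Then $Y$ misses the closed negative
quadrant, so its density $p$ in $Q$ is at most $3/4$. Give $Q$ the
uniform probability measure. If $Y$ has density $p'$ in a row, then the
mean of $x 1_Y$ over that row is $(l + 1/2) p'(1-p')$. The analogous
formula holds for $y 1_Y$ over a column. The Efron-Stein inequality for
the independent variables $x,y$ gives
\begin{align*}
\EE_Q(h 1_Y) &= (l + 1/2) \, \EE_Q \bigl( \Var(1_Y | y) +
\Var(1_Y | x) \bigr) \\
&\ge (l + 1/2) \Var(1_Y) = (l + 1/2) \, p(1-p) .
\end{align*}
Thus $\EE_Y h \ge l/4$, which exceeds $\EE h$ by at least $l/20$.

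Suppose next that $0 \in Y$, and let $Z = A \setminus Y$. Every point
of $Z$ has a negative coordinate, so $h < l$ on $Z$. The injective map
\[ u = (x,y) \mapsto (-y,-x) = u - h(u)(1,1) \]
reverses the sign of $h$. It sends each point of $Z$ with $h > 0$ to a
smaller point of $A$, which again lies in $Z$. Hence $\sum_Z h \le 0$.
Both coordinates of $u'$ are at least $-5l/6$, so $Z$ contains the
points $u' - (i,j)$ with $0 \le i,j \le l/6$. Therefore
\[ \sum_Y (h - \EE h) = \sum_Z (\EE h - h) \ge |Z| \, \EE h \ge
l^3/216 .\]
Since $|Y| \le 9l^2$, the inequality follows.
\end{proof}

\begin{lemma}[Bound from deformations] \label{pent2}
The lengths $\nu_+(\phi_h^k)$, $k \ge 1$, are bounded.
\end{lemma}

\begin{proof}
Apply Proposition \ref{split} with $\lambda = (-k,-k)$. Two points $u
\le u'$ of $A$ are joined inside $A$ by at most $3l$ steps $(1,0)$ or
$(0,1)$. Hence the increasing function
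\[ a^*(u) = \min_{u' \ge u} a(u') \]
satisfies $a - 3l \le a^* \le a$ and has minimum $a_{\min}$.

By Proposition \ref{split}\eqref{p3}, $h - \EE h$ has non-negative sum
over every sublevel set of $a$. Its sum over each set $\{ a > \theta
\}$ is therefore non-positive. Adding these inequalities over the
integers $\theta \ge a_{\min}$ gives
\[ \EE \bigl( (a - a_{\min})(h - \EE h) \bigr) \le 0 .\]
Since $|h - \EE h| \le 3l$, it follows that
\[ \EE \bigl( (a^* - a_{\min})(h - \EE h) \bigr) \le 9 l^2 .\]
Proposition \ref{split}\eqref{p3} also provides a point $u'$ with $a(u')
= a_{\min}$ and $h(u') \ge \EE h$. So Lemma \ref{corr} applies to each
upper set $\{ a^* > \theta \}$ with $\theta \ge a_{\min}$. Adding over
$\theta$ gives
\[ \EE \bigl( (a^* - a_{\min})(h - \EE h) \bigr) \ge
\frac{l}{2000} \, \EE(a^* - a_{\min}) .\]
The last two inequalities show that $\EE a - a_{\min} \le C l$ for an
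absolute constant $C$. As $\EE a = -k \, \EE h$, Proposition
\ref{split}\eqref{p1} and Lemma \ref{kahler} yield
\[ \nu_+(\phi_h^k) \le - k \lan h \ran + k \, \EE h/l + C .\]
Letting $l \to \infty$ with $k$ fixed gives $\nu_+(\phi_h^k) \le C$.
\end{proof}

\subsection{The three-point blow-up}

The polytope of the monotone three-point blow-up is the hexagon
\[ \Delta = \{ (x,y,z) \in [-1,1]^3 \ | \ x + y + z = 0 \} .\]
It is centrally symmetric, so $I(\gamma_\lambda) = 0$ for all
$\lambda$. Its symmetries permute the six facets transitively, and we
may take $\zeta = \phi_z$.

\begin{lemma}[Bounds from reflections] \label{hex}
We have $\nu(\zeta^k) \le 4$ for all $k$, and $\nu(\gamma_\lambda) \le 6$
for all $\lambda$.
\end{lemma}

\begin{proof}
A chord on which $x$ is constant is regular if $x \neq 0$. Its length
is $2 - |x|$, and the partial reflection $s_x$ exchanges $y$ and $z$.
Define $s_y$ and $s_z$ in the same way.

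Let $m$ be invariant under $s_x$ and $s_y$. From $3z = (z - y) + (z -
x)$ we get
\[ 3 \int z \, dm = 2 \int_{x = 0} z \, dm + 2 \int_{y = 0} z \, dm .\]
For $t \neq 0$, applying $s_y$ and then $s_x$ gives
\[ (0,t,-t) \mapsto (-t,t,0) \mapsto (-t,0,t) .\]
This identifies the restrictions of $m$ to the punctured lines $x = 0$
and $y = 0$, and it reverses the sign of $z$. Hence $\int z \, dm = 0$.
Proposition \ref{measures}\eqref{m2} gives the first bound.

If $m$ is invariant under all three reflections, then by symmetry every
linear function has integral zero. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delpezzo}]
On each of the five surfaces every element of $\pi_1(\Ham(M))$ has the
form $\gamma_\lambda$. This is due to Gromov \cite{gr} for $\PP^2$ and
$\PP^1 \times \PP^1$. For the blow-ups at one, two and three points see
Abreu-McDuff \cite{am}, Lalonde-Pinsonnault \cite{lp} and Evans
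\cite{ev}, respectively. The lower bound in \eqref{d1} follows from
\eqref{polt}. We check the upper bounds case by case, computing $I$ by
\eqref{futaki}.

For $\PP^2$ and $\PP^1 \times \PP^1$ the groups are $\Z/3$ and
$(\Z/2)^2$. By \eqref{naive} their elements have norm at most $3$ and
$4$, respectively.

The one-point blow-up is $M_{1/3}$ with the form multiplied by $3$.
Here $I(\alpha) = -1/12$ and $3\kappa = 1/12$. Thus \eqref{d1} is Theorem
\ref{blowup}, and the kernel of $I$ is trivial.

On the two-point blow-up the kernel of $I$ consists of the powers of
$\phi_{x-y}$, so \eqref{d2} is part of Lemma \ref{pent1}. Every loop has
the form $\phi_h^k \phi_{x-y}^j \phi_x^r$ with $j,k \in \Z$ and $r \in
\{ 0,1 \}$. The last two factors change both $\nu_+$ and $I$ by a
bounded amount. Since $I(\phi_h^k) = -4k/21$, part \eqref{d1} follows
from Lemma \ref{pent1} for $k \le 0$ and from Lemma \ref{pent2} for $k >
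0$.

On the three-point blow-up both parts follow from Lemma \ref{hex}.
\end{proof}

\subsection{Proof of the exact values}

It remains to improve \eqref{polt} for the rotation about an
exceptional curve.

\begin{lemma}[Rotation about an exceptional curve] \label{point}
Let $M$ be a monotone toric surface, and suppose that the facet $\ell_i
= 0$ corresponds to a curve $E$ with self-intersection $-1$. Put $\gamma
= \phi_{-\ell_i}^k$ with $k \ge 2$. Then $\nu_+(\gamma) \ge I(\gamma) +
2$.
\end{lemma}

\begin{proof}
By \eqref{polt} it suffices to find a section class $\sigma$ such that
$a_\sigma$ is a non-zero element of $H_0(M)$. The fibration $P_\gamma$
is a smooth projective toric variety, and the classes $a_\sigma$ do not
depend on its K\"ahler form. We may therefore detect them using an
invariant K\"ahler form $\omega'$ on $M$ that is injective on
$H_2(M,\Z)$. For this form $S(\gamma)$ is a power of $t$ times the
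quantum power $E^k$.

Put $w = t^{-\omega'(E)}$. The class $E$ spans an extremal ray of the
cone of curves. Hence only curves whose classes are multiples of $E$
contribute to the coefficients of the powers of $w$ in $E^k$. These
curves lie in $E$ and miss a general point. Keeping only their
contributions, we have
\[ E \cdot E = - [\mathrm{pt}] + wE, \qquad E \cdot [\mathrm{pt}] = 0 .\]
By induction the coefficient of $w^{k-2}$ in $E^k$ is $-[\mathrm{pt}]$.
So $S(\gamma)$ has a non-zero component in $H_0(M) \otimes \Lambda$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For \eqref{e1}, multiply the form on $M_{1/3}$ by $3$. Lemma
\ref{upperneg} then reads $\nu_-(\alpha^{2k}) \le k/6 + 2$. The loop
$\alpha^{-2}$ is $\phi_{-\ell_i}$ for the exceptional facet, and
$I(\alpha^{-2k}) = k/6$. Lemma \ref{point} gives the reverse inequality.

For \eqref{e2}, both facets $z = \pm 1$ are exceptional. Lemma
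\ref{point} gives $\nu_\pm(\zeta^k) \ge 2$. Together with Lemma
\ref{hex} this yields
\[ 4 \le \nu_+(\zeta^k) + \nu_-(\zeta^k) \le \nu(\zeta^k) \le 4 .
\qedhere \]
\end{proof}

\end{document}
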